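\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The contact set of Mumford--Shah minimizers]{Finiteness of the contact set for the Mumford--Shah functional with analytic Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar Mumford--Shah minimizers under a Dirichlet condition. If the data are real analytic at the boundary, the discontinuity set meets the boundary in finitely many points and arcs, and it divides the domain into finitely many regions. We also determine the shape with which it leaves the boundary. Both finiteness statements fail for $C^\infty$ data.
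\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain, $g$ a function on $\partial\Omega$, $f\in L^\infty(\Omega)$ and $\lambda\ge0$. We minimize
\[
E(K,u)=\int_{\Omega\setminus K}\bigl(|\nabla u|^2+\lambda(u-f)^2\bigr)+\HH^1(K)
\]
over closed sets $K\subset\overline\Omega$ and functions $u\in W^{1,2}(\Omega\setminus K)$ with trace $g$ on $\partial\Omega\setminus K$. Minimizers are taken normalized, so that $K$ is the support of its length measure. We say that the data are \emph{analytic} if $\partial\Omega$ and $g$ are real analytic and $f$ agrees near $\partial\Omega$ with a function that is real analytic in a neighborhood of $\partial\Omega$. When $\lambda=0$ we take $f=0$.

Our subject is the \emph{contact set} $K\cap\partial\Omega$, where the boundary condition is released. In the fracture model of \cite{FM98} it is the part of the boundary along which the body has come unglued from its support.

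\begin{thm}[Finiteness]\label{thm:main}
Let $(K,u)$ be a minimizer of $E$ with analytic data. Then the following hold.
\begin{enumerate}[(i)]
\item $K\cap\partial\Omega$ has finitely many connected components.
\item $K$ is the union of finitely many $C^1$ arcs which meet only at their endpoints. Each arc either lies in $\partial\Omega$ or meets $\partial\Omega$ at most at its endpoints.
\item $\Omega\setminus K$ has finitely many connected components.
\end{enumerate}
\end{thm}

The theorem comes from a description of $K$ at every contact point. We show that $K$ separates from $\partial\Omega$ with a finite integer order (Theorem \ref{thm:local}). At an endpoint of a contact arc we compute the next term of the expansion, which contains a logarithm (Theorem \ref{thm:log}). For $C^\infty$ data all three conclusions of Theorem \ref{thm:main} can fail (Proposition \ref{prop:smooth}).

Mumford and Shah \cite{MS89} conjectured that an optimal segmentation consists of finitely many regions, bounded by arcs which meet each other and the boundary only at their endpoints. The interior part of the conjecture was proved in \cite{Dea26a}; see also \cite{OAI26}. For the Dirichlet problem, existence is due to Carriero and Leaci \cite{CL90}. Deangelis proved a boundary epsilon-regularity theorem in \cite{Dea24}, conjectured that every blow-up at a contact point is a line, and proved this in \cite{Dea26b}. Thus $K$ is a $C^{1,\alpha}$ curve tangent to $\partial\Omega$ at each contact point. This still allows the curve to leave the boundary and return infinitely often, cutting off a new region each time. Theorem \ref{thm:main} excludes this, and gives the Dirichlet problem with analytic data the finite structure predicted in \cite{MS89}.

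\begin{rmk}
The result of \cite{Dea26b} is an input here, and we do not reprove it. Our method is planar. It does not settle the main open questions in dimension three and higher, namely full boundary regularity and De Giorgi's conjecture on the size of the singular set. It also gives no bound on the number of arcs in terms of the data.
\end{rmk}

Contact with an analytic obstacle has been studied in many other problems: see Lewy \cite{Lew72} for thin obstacles, Kinderlehrer \cite{Kin73} for minimal surfaces, Sakai \cite{Sak91} for the classical obstacle problem, and Albrecht and Berg \cite{AB91} for geodesics. The results closest to ours are those of De Philippis, Spolaor and Velichkov \cite{DSV21} and of Ferreri, Spolaor and Velichkov \cite{FSV24,FSV26} on branch points of Bernoulli free boundaries. The loss of an analytic Dirichlet datum by minimal graphs is analyzed in \cite{DDF26}.

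Two features set our problem apart. The function $u$ lives on both sides of $K$, and the side facing $\partial\Omega$ is a priori an infinite union of cusped domains. Moreover, the logarithm in Theorem \ref{thm:log} obstructs the analytic continuation of the free arcs past their endpoints.

\subsection{Overview of the proof of Theorem \ref{thm:main}}

We flatten the boundary conformally and write $K$ as the graph of a function $h\ge0$. Its curvature is the jump of the bulk energy density. A harmonic barrier shows that the density below the graph is determined by the data, up to an error $O(h+|h'|)$ which is uniform over all the cusped regions. This gives $h''=F+O(h+|h'|)$ on $\{h>0\}$, where $F$ involves only the data and the trace of $u$ from above.

Up to a similar error, $F$ is the boundary value of a function $\Phi$ holomorphic above the graph. Since $F$ is real and $h'$ is the integral of $h''$, we obtain along the graph
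\[
|\im\Phi(x)|\le C\Bigl|\int_0^x|\Phi|\Bigr| .
\]
The contact set does not appear in this inequality. We prove that it forces $\Phi$ either to vanish identically or to be asymptotic to $az^m$ with $a\ne0$ real. In the first case $h\equiv0$. In the second, $h''$ has a strict sign on $\{h>0\}$ on each side of the origin, so the graph cannot leave the axis and return to it.

The unique continuation step is a boundary variant of arguments of Carleman \cite{Car39} and Hartman and Wintner \cite{HW53}. For $\lambda>0$, the construction of $\Phi$ adapts the Riemann function method of Lewy \cite{Lew59} and Vekua \cite{Vek67}.

\section{Definitions and main results}

\subsection{The known regularity theory}

We use the following result.

\begin{thm}[{\cite[Theorem 1.1]{Dea26b}}]\label{thm:known}
Suppose that $\partial\Omega$ and $g$ are of class $C^{1,\beta}$ for some $\beta\in(0,1)$, that $f\in L^\infty(\Omega)$ and that $\lambda\ge0$. Let $(K,u)$ be a minimizer of $E$.
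\begin{enumerate}[(i)]
\item Near a point of $K\cap\Omega$, the set $K$ is a $C^1$ arc through the point, a $C^1$ arc ending there, or three $C^1$ arcs meeting only there, at angles of $120^\circ$.
\item Near a point $p\in K\cap\partial\Omega$, the set $K$ is a single $C^{1,\alpha}$ arc, for some $\alpha\in(0,1)$. This arc contains $p$ in its interior and is tangent to $\partial\Omega$ at $p$.
\end{enumerate}
\end{thm}

Apart from this theorem, we use minimality only through the Euler--Lagrange equations, recalled in Appendix \ref{app}.

\subsection{Coordinates at a contact point}\label{sec:coord}

Assume that the data are analytic, fix a minimizer and a point $p\in K\cap\partial\Omega$, and identify $\R^2$ with $\C$. Let $\varphi$ be the holomorphic extension of the arclength parametrization of $\partial\Omega$ with $\varphi(0)=p$ and with $\Omega$ on its left. Set $\rho=|\varphi'|$. If $\kappa=(\arg\varphi')'$ is the curvature of $\partial\Omega$, the Cauchy--Riemann equations give
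\begin{equation}\label{eq:rho}
\rho(x,0)=1,\qquad \rho_y(x,0)=-\kappa(x).
\end{equation}
We work in the variable $z=x+iy$ and write $u,f,g$ for their compositions with $\varphi$.

For small $r>0$, in a neighborhood of $[-r,r]^2$ the domain becomes $\{y>0\}$. By Theorem \ref{thm:known}, the set $K$ becomes a curve $\gamma(x)=x+ih(x)$ with
\[
h\in C^{1,\alpha},\qquad h\ge0,\qquad h(0)=0,\qquad |h'|\le\tfrac1{10}.
\]
Note that $h'=0$ wherever $h=0$. The two sides of the curve are
\[
D=\{|x|<r,\ h(x)<y<r\},\qquad L=\{|x|<r,\ 0<y<h(x)\}.
\]
We denote by $u^+$ and $u^-$ the restrictions of $u$ to $D$ and $L$. The function $u^+$ is $C^{1,\alpha}$ up to the graph (see Appendix \ref{app}), and we set $v(x)=u^+(\gamma(x))$.

We will reduce $r$ finitely many times. Constants may depend on the data, on the minimizer and on $p$.

\subsection{Structure at a contact point}

\begin{thm}[Finite order of contact]\label{thm:local}
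There exist $\delta>0$, an integer $m\ge0$ and $a\in\R\setminus\{0\}$ with the following property. On each of the intervals $(-\delta,0)$ and $(0,\delta)$, either $h\equiv0$, or $h>0$ and
\begin{equation}\label{eq:order}
h''(x)=ax^m\bigl(1+O(|x|^{1/2})\bigr).
\end{equation}
\end{thm}

Hence an arc of $K\cap\Omega$ ending at $p$ is $C^2$ up to $p$, and its distance from $\partial\Omega$ is asymptotic to a positive multiple of $|x|^{m+2}$.

\begin{thm}[Endpoints of contact arcs]\label{thm:log}
In Theorem \ref{thm:local}, suppose that $h\equiv0$ on $(-\delta,0)$ and $h>0$ on $(0,\delta)$. Then, as $x\downarrow0$,
\[
h''(x)=ax^m\Bigl(1+\frac{2|\nabla u^+(0)|^2}{\pi(m+1)}\,x\log\frac1x+O(x)\Bigr).
\]
In particular, if $\nabla u^+(0)\ne0$, the free arc is not of class $C^{m+2,1}$ up to $p$.
\end{thm}

\subsection{Smooth data}

\begin{prop}\label{prop:smooth}
Let $Z\subset[0,1]$ be a closed set containing $0$ and $1$, and let $\lambda=0$. There are a $C^\infty$ domain $\Omega$, a locally constant $g$ and a minimizer $(K,u)$ such that $K$ contains $[0,1]\times\{0\}$ and this segment meets $\partial\Omega$ exactly in $Z\times\{0\}$. Each component of $[0,1]\setminus Z$ cuts off a separate component of $\Omega\setminus K$.
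\end{prop}

\section{Preliminary results and proof of Theorem \ref{thm:main}}

We state four lemmas, whose proofs are in Section \ref{sec:technical}, and deduce Theorems \ref{thm:local} and \ref{thm:main} from them. With $f_0(x)=f(x,0)$, define
\begin{equation}\label{eq:F}
P=(g')^2+\lambda(g-f_0)^2-\kappa,\qquad F=P-(v')^2-\lambda(v-f_0)^2 .
\end{equation}
The functions $g,f_0,P$ are real analytic, and the same letters denote their holomorphic extensions. Errors are measured by
\[
\theta(x)=\max\{|h'(s)|: s\text{ between }0\text{ and }x\}.
\]
This function is nondecreasing in $|x|$ on each side of $0$, and $h(x)\le|x|\theta(x)$.

\subsection{The curvature equation}

The first lemma eliminates $u^-$ from the problem.

\begin{lmm}\label{lmm:curv}
After reducing $r$, we have $h\in C^{1,1}([-r,r])$. On $\{h>0\}$ the function $h$ is $C^2$ and
\begin{equation}\label{eq:curv}
|h''-F|\le C(h+|h'|)\le C\theta .
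\end{equation}
\end{lmm}

\subsection{Holomorphic extension}

\begin{lmm}\label{lmm:hol}
After reducing $r$, there is $\Phi\in C^{0,1/2}(\overline D)$, holomorphic in $D$, such that
\begin{equation}\label{eq:hol}
\Phi(\gamma(x))=F(x)+2i\,v'(x)^2h'(x)+O\bigl(|x|\theta(x)\bigr)\qquad\text{for all }|x|<r .
\end{equation}
\end{lmm}

\subsection{Unique continuation}

Let $B_R^+=\{|z|<R,\ \im z>0\}$. In the next two lemmas, $\Psi\in C^{0,1/2}(\overline{B_R^+})$ is holomorphic in $B_R^+$, and expansions hold as $z\to0$ in $\overline{B_R^+}$.

\begin{lmm}[Expansion]\label{lmm:exp}
Let $m\ge0$ be an integer and $\sigma\in(0,1)$. If $|\im\Psi(s)|\le C|s|^{m+\sigma}$ on $(-R,R)$, there is a real polynomial $Q$ of degree at most $m$ such that
\[
\Psi(z)=Q(z)+O\bigl(|z|^{m+\sigma}\log(1/|z|)\bigr).
\]
\end{lmm}

\begin{lmm}[Finite vanishing order]\label{lmm:uc}
Suppose that
\begin{equation}\label{eq:volterra}
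|\im\Psi(s)|\le C_0\Bigl|\int_0^s|\Psi(t)|\dd t\Bigr|\qquad\text{for all }s\in(-R,R).
\end{equation}
Then either $\Psi\equiv0$, or $\Psi(z)=az^m+O(|z|^{m+1/2})$ for some integer $m\ge0$ and some real $a\ne0$.
\end{lmm}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The Lipschitz function $h'$ vanishes on $\{h=0\}$, so $h''=0$ a.e.\ on that set. By \eqref{eq:curv} and \eqref{eq:hol}, we therefore have $|h''|\le|\Phi\circ\gamma|+C\theta$ a.e. Integrating,
\[
\theta(x)\le\Bigl|\int_0^x|\Phi\circ\gamma|\Bigr|+C|x|\theta(x).
\]
For small $|x|$ the last term is absorbed. Since $F$ is real, \eqref{eq:hol} then gives
\begin{equation}\label{eq:closed}
|\im\Phi(\gamma(x))|\le C\theta(x)\le 2C\Bigl|\int_0^x|\Phi\circ\gamma|\Bigr| .
\end{equation}

Choose a $C^{1,1}$ Jordan domain contained in $D$ and equal to $D$ near $0$. Let $\psi$ map the upper half-plane conformally onto it, with $\psi(0)=0$. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pom92}, $\psi$ is $C^{1,1/2}$ up to the boundary near $0$, with nonzero derivative. Since $h'(0)=0$, after a dilation we may assume $\psi'(0)=1$. For small real $s$ we have $\psi(s)=\gamma(x(s))$, where $x(\cdot)$ is a $C^1$ diffeomorphism and
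\begin{equation}\label{eq:xs}
x(s)=s\bigl(1+O(|s|^{1/2})\bigr).
\end{equation}
By \eqref{eq:closed}, the function $\Psi=\Phi\circ\psi$ satisfies \eqref{eq:volterra} for small $R$. We apply Lemma \ref{lmm:uc}.

If $\Psi\equiv0$, then \eqref{eq:closed} gives $\theta\equiv0$, and so $h\equiv0$ near $0$. The theorem then holds with any $a$ and $m$.

Otherwise $\Phi(\gamma(x))=ax^m(1+O(|x|^{1/2}))$ with $a\ne0$ real, and \eqref{eq:closed} gives
\begin{equation}\label{eq:thetam}
\theta(x)=O(|x|^{m+1}).
\end{equation}
By \eqref{eq:curv} and \eqref{eq:hol}, the expansion \eqref{eq:order} holds at every point of $\{h>0\}$ near $0$. In particular $h''\ne0$ on $\{h>0\}\cap(-\delta,\delta)$ for small $\delta$.

Suppose that a component of $\{h>0\}$ had both endpoints in $[0,\delta)$. Then $h'$ would vanish at both, and Rolle's theorem would give a zero of $h''$ in the component, a contradiction. Hence $\{h=0\}\cap[0,\delta)$ is an interval containing $0$, possibly reduced to $\{0\}$. After reducing $\delta$, either $h\equiv0$ or $h>0$ on $(0,\delta)$. The same argument applies to $(-\delta,0)$.
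\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:local}, every point of the compact set $K\cap\partial\Omega$ has a connected relative neighborhood. This proves (i).

Let $\Gamma=K\cup\partial\Omega$. Each point of $\Gamma$ has a neighborhood in $\Gamma$ made of $C^1$ arcs which issue from the point and are otherwise disjoint. There are one, two or three arcs at points of $K\cap\Omega$, by Theorem \ref{thm:known}. There are two at points of $\partial\Omega\setminus K$. There are two, three or four at contact points, by Theorem \ref{thm:local}. By compactness, finitely many such neighborhoods cover $\Gamma$. So $\Gamma$ is a finite plane graph with $C^1$ edges, having $K$ and $\partial\Omega$ as subgraphs. This proves (ii). The components of $\Omega\setminus K$ are faces of this graph, which proves (iii).
\end{proof}

\section{Proof of technical lemmas}\label{sec:technical}

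Set $q=\lambda\rho^2$ and $n=(-h',1)$. By the Cauchy--Kovalevskaya theorem there is a real analytic function $G$ near $0$ with
\[
\Delta G=q(G-f),\qquad G(x,0)=g(x),\qquad G_y(x,0)=0 .
\]
We reduce $r$ so that $G$ is defined near $[-r,r]^2$. On either side of the graph, $w=u-G$ satisfies
\begin{equation}\label{eq:w}
\Delta w=qw,\qquad \nabla w(\gamma)\cdot n=b,\qquad\text{where}\quad b:=-\nabla G(\gamma)\cdot n=g'h'+O(h).
\end{equation}

\subsection{Proof of Lemma \ref{lmm:curv}}

Here $w=u^--G$. It vanishes on the bottom $\{y=0,\ h(x)>0\}$ of $L$. By the \emph{sides} of $L$ we mean the segments $\{\pm r\}\times(0,h(\pm r))$, which may be empty. On the closure of a nonempty side $w$ is $C^1$, so
\begin{equation}\label{eq:sides}
|w|\le Cy\quad\text{on the sides of }L .
\end{equation}

\begin{claim}\label{claim}
Let $\beta$ be a harmonic polynomial such that $\beta\ge0$ in $L$, $\beta\ge|w|$ on the sides, and $\nabla\beta(\gamma)\cdot n\ge|b|$ on $\{h>0\}$. Then $|w|\le\beta$ in $L$.
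\end{claim}

\begin{proof}[Proof of Claim]
Let $L_I$ be the part of $L$ over a component $I$ of $\{h>0\}\cap(-r,r)$. Set $\zeta=\min\{(w-\beta)^+,1\}$ in $L_I$ and $\zeta=0$ elsewhere. Since $\zeta$ vanishes on the bottom and on the sides, it is admissible in \eqref{eq:outer}, and
\[
\int_{L_I}\nabla u\cdot\nabla\zeta+q(u-f)\zeta=0 .
\]
Green's formula for the smooth function $G+\beta$ gives
\[
\int_{L_I}\nabla(G+\beta)\cdot\nabla\zeta+q(G-f)\zeta=\int_I\zeta(\gamma)\bigl(\nabla\beta(\gamma)\cdot n-b\bigr)\dd x\ge0 .
\]
To justify this at a cusp of $L_I$, cut the cusp off by a vertical segment. The extra term tends to zero with the length of the segment, because $\zeta$ is bounded. Subtracting the two relations,
\[
\int_{L_I}|\nabla\zeta|^2+qw\zeta\le0 .
\]
We have $q\ge0$, and $w>0$ where $\zeta>0$. So $\zeta$ is constant in $L_I$, and hence zero. The same argument with $G-\beta$ and $\min\{(-w-\beta)^+,1\}$ gives $w\ge-\beta$.
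\end{proof}

\emph{Step 1: $h\in C^{1,1}$.} By \eqref{eq:sides}, Claim \ref{claim} applies to $\beta=Cy$ with $C$ large. Thus $|w|\le Cy$ in $L$.

Let $|x_0|\le r/2$ and $h_0:=h(x_0)>0$. The part of $B_{h_0/2}(\gamma(x_0))$ below the graph is contained in $L$. Consider there the rescaled function $h_0^{-1}w(\gamma(x_0)+h_0\,\cdot)$. Its supremum, the $C^{1,\alpha}$ norm of the rescaled graph, and the $C^{0,\alpha}$ norm of its Neumann datum $b(x_0+h_0\,\cdot)$ are bounded independently of $x_0$. By \eqref{eq:schauder}, $|\nabla w(\gamma(x_0))|\le C$.

The right-hand side of \eqref{eq:inner} is therefore continuous and bounded on $\{h>0\}\cap[-r/2,r/2]$. So $h$ is $C^2$ on this set, with $|h''|\le C$. Since $h'$ is continuous and vanishes on $\{h=0\}$, it is Lipschitz on $[-r/2,r/2]$. We replace $r$ by $r/2$. Then $b$ is Lipschitz on $[-r,r]$ as well.

\emph{Step 2: a sharper bound for $w$.} Take again $|x_0|\le r/2$ with $h_0=h(x_0)>0$, and set
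\[
\mu=h_0+|h'(x_0)|,\qquad \xi=x-x_0 .
\]
By \eqref{eq:w} and Step 1, $|b(x)|\le C(\mu+|\xi|)$. For $M>0$, consider the harmonic polynomial
\[
\beta=My\Bigl(3\mu+\frac{\xi^2-y^2/3}{h_0}\Bigr).
\]
From $|h'|\le1/10$ and $h\le h_0+|\xi|/10$ we get $h^2+2|\xi hh'|\le2h_0^2+\xi^2/2$. Since $\mu\ge h_0$, it follows that
\[
\nabla\beta(\gamma)\cdot n=M\Bigl(3\mu+\frac{\xi^2-h^2-2\xi hh'}{h_0}\Bigr)\ge M\Bigl(\mu+\frac{\xi^2}{2h_0}\Bigr)\ge\frac M2(\mu+|\xi|).
\]
In the same way $\beta\ge\frac M2y(\mu+|\xi|)$ in $\overline L$. On the sides we have $|\xi|\ge r/2$. Hence Claim \ref{claim} applies for some $M$ independent of $x_0$, and
\[
|w|\le C\mu h_0\quad\text{in }L\cap B_{h_0/2}(\gamma(x_0)).
\]
Now apply \eqref{eq:schauder} to $(\mu h_0)^{-1}w(\gamma(x_0)+h_0\,\cdot)$. Its Neumann datum $\mu^{-1}b(x_0+h_0\,\cdot)$ is uniformly bounded and uniformly Lipschitz, because $h_0\le\mu$. We obtain
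\begin{equation}\label{eq:sharp}
|w(\gamma(x_0))|+|\nabla w(\gamma(x_0))|\le C\mu .
\end{equation}

\emph{Step 3: conclusion.} We evaluate each term of \eqref{eq:inner} at $x_0$. Since $h''$ is bounded, \eqref{eq:rho} shows that the left-hand side is $h''+O(\mu)$, and that $\rho_y\sqrt{1+(h')^2}=-\kappa+O(\mu)$. By \eqref{eq:sharp} and the Cauchy data of $G$,
\[
e^-=(g')^2+\lambda(g-f_0)^2+O(\mu).
\]
The Neumann condition gives $|\nabla u^+(\gamma)|^2=(v')^2/(1+(h')^2)$, and so
\[
e^+=(v')^2+\lambda(v-f_0)^2+O(\mu).
\]
This proves \eqref{eq:curv} for $|x_0|\le r/2$. \qed

\subsection{Proof of Lemma \ref{lmm:hol}}

By Lemma \ref{lmm:curv} and \eqref{eq:schauder}, we may assume that $u^+\in C^{1,1/2}(\overline D)$ and $\theta(x)\le C|x|$. For two functions of $x$, write $X\simeq Y$ if $X-Y=O(|x|\theta(x))$. Thus
\[
h\simeq0,\qquad (h')^2\simeq0,\qquad \int_0^xO(\theta(x))\dd s\simeq0 .
\]
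It suffices to find $U$, holomorphic in $D$, with $U'\in C^{0,1/2}(\overline D)$ and
\begin{equation}\label{eq:U}
U(\gamma)\simeq v,\qquad U'(\gamma)\simeq(1-ih')v' .
\end{equation}
Indeed, $\Phi=P-(U')^2-\lambda(U-f_0)^2$ then satisfies \eqref{eq:hol}. If $\lambda=0$, one can take $U=u^++i\tilde u$, where $\tilde u$ is the harmonic conjugate vanishing on the graph. The following construction covers every $\lambda\ge0$.

\emph{Step 1: a holomorphic transform.} Let $w=u^+-G$ and $\omega(x)=w(\gamma(x))$. Then $\omega\simeq v-g$ and $\omega'\simeq v'-g'$. Define
\[
\mathcal R(t,z)=\sum_{j\ge0}\frac1{(j!)^2}\Bigl(\frac\lambda4\bigl(\varphi(t)-\varphi(z)\bigr)\overline{\varphi(t)}\Bigr)^j .
\]
This function is holomorphic in $z$. With subscripts denoting Wirtinger derivatives,
\[
4\mathcal R_{t\bar t}=q(t)\mathcal R,\qquad \mathcal R(z,z)=1,\qquad \mathcal R_{\bar t}(z,z)=0 .
\]
Since also $4w_{t\bar t}=qw$, the form $\mathcal Rw_t\dd t+w\mathcal R_{\bar t}\dd\bar t$ is closed in $D$ for each $z$. It is continuous on $\overline D$, and $D$ is a simply connected Lipschitz domain. So
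\[
V(z)=2\int_0^z\bigl(\mathcal Rw_t\dd t+w\mathcal R_{\bar t}\dd\bar t\bigr)
\]
does not depend on the path in $\overline D$. We have $V_{\bar z}=2w(z)\mathcal R_{\bar t}(z,z)=0$. Thus $V$ is holomorphic, and
\begin{equation}\label{eq:V}
V'(z)=2w_z(z)+2\int_0^z\bigl(\mathcal R_zw_t\dd t+w\mathcal R_{z\bar t}\dd\bar t\bigr)\in C^{0,1/2}(\overline D).
\end{equation}

\emph{Step 2: its values on the graph.} By \eqref{eq:w} we have $2w_z(\gamma)(1+ih')=\omega'-ib$ and $b\simeq g'h'$. Therefore
\[
2w_z(\gamma)\simeq\omega'-ih'v' .
\]
For $z=\gamma(x)$, we compute the integral in \eqref{eq:V} along $t=\gamma(s)$. Replacing $\gamma(s),\gamma(x)$ by $s,x$ in the kernels and dropping the terms with $b$ and $h'$ changes the integrand by $O(\theta(x))$. Hence
\[
V'(\gamma(x))\simeq\omega'(x)-ih'(x)v'(x)+\int_0^x\bigl(\mathcal R_z(s,x)\omega'(s)+2\mathcal R_{z\bar t}(s,x)\omega(s)\bigr)\dd s .
\]
Write $\omega(s)=\omega(0)+\int_0^s\omega'$ and set
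\[
k(x,s)=\mathcal R_z(s,x)+2\int_s^x\mathcal R_{z\bar t}(\tau,x)\dd\tau,\qquad A(x)=2\omega(0)\int_0^x\mathcal R_{z\bar t}(\tau,x)\dd\tau .
\]
These functions of real variables are analytic, so they extend holomorphically near the origin of $\C^2$ and $\C$. We reduce $r$ accordingly. With $N=V'-A$ and $T\chi(x)=\int_0^xk(x,s)\chi(s)\dd s$, we have shown that
\begin{equation}\label{eq:N}
N(\gamma)\simeq(\mathrm{Id}+T)\omega'-ih'v' .
\end{equation}

\emph{Step 3: inversion.} Put $k_1=k$ and $k_{j+1}(z,t)=\int_t^zk(z,\tau)k_j(\tau,t)\dd\tau$. On a small bidisc, $|k_j|\le C^j|z-t|^{j-1}/(j-1)!$. So $\ell=\sum_{j\ge1}(-1)^jk_j$ is holomorphic there, and for continuous $\chi$ on a real interval around $0$,
\[
(\mathrm{Id}+T)^{-1}\chi(x)=\chi(x)+\int_0^x\ell(x,s)\chi(s)\dd s .
\]
Using paths in $\overline D$, define
\[
Y(z)=N(z)+\int_0^z\ell(z,t)N(t)\dd t,\qquad U(z)=g(z)+\omega(0)+\int_0^zY(t)\dd t .
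\]
Both functions are holomorphic in $D$, and $Y\in C^{0,1/2}(\overline D)$. Integrating along the graph as in Step 2 and using \eqref{eq:N}, we find
\[
Y(\gamma)\simeq(\mathrm{Id}+T)^{-1}(N\circ\gamma)\simeq\omega'-ih'v' .
\]
Consequently $U'(\gamma)\simeq g'+\omega'-ih'v'$ and $U(\gamma)\simeq g+\omega$. This is \eqref{eq:U}. \qed

\subsection{Proof of Lemma \ref{lmm:exp}}

Let $\eta=\im\Psi$ on $(-R,R)$, and set
\[
\mathcal C(z)=\frac1\pi\int_{-R}^R\frac{\eta(t)}{t-z}\dd t,\qquad \im z>0 .
\]
The imaginary part of $\mathcal C$ is the Poisson integral of $\eta$. By Schwarz reflection, $\Psi-\mathcal C$ extends holomorphically to $B_R$, with real Taylor coefficients at $0$. In $\mathcal C$ we insert
\[
\frac1{t-z}=\sum_{j=0}^m\frac{z^j}{t^{j+1}}+\frac{z^{m+1}}{t^{m+1}(t-z)} .
\]
The integrals of $\eta(t)t^{-j-1}$ converge for $j\le m$, and they are real. Hence there is a real polynomial $Q$ of degree at most $m$ such that, for small $z$ with $\im z>0$,
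\[
|\Psi(z)-Q(z)|\le C|z|^{m+1}\Bigl(1+\int_{-R}^R\frac{|t|^{\sigma-1}}{|t-z|}\dd t\Bigr)\le C|z|^{m+\sigma}\log\frac{2|z|}{\im z}.
\]
The last bound follows by splitting the integral at $|t|=|z|/2$ and $|t|=2|z|$.

Given a small $z\ne0$ in $\overline{B_R^+}$, we use this estimate at $z'=z+i|z|^{2m+2}$. There $|z'|\le2|z|$, and the logarithm is at most $C\log(1/|z|)$. By H\"older continuity, the values of $\Psi-Q$ at $z$ and $z'$ differ by at most $C|z|^{m+1}$. The lemma follows. \qed

\subsection{Proof of Lemma \ref{lmm:uc}}

\emph{Step 1: finite order.} Suppose that $\Psi=O(|z|^m)$, which is true for $m=0$. By \eqref{eq:volterra}, $\im\Psi(s)=O(|s|^{m+1})$. Lemma \ref{lmm:exp} with $\sigma=3/4$ gives
\[
\Psi(z)=az^m+O(|z|^{m+1/2}),\qquad a\in\R .
\]
If $a\ne0$, we are done. If $a=0$, then \eqref{eq:volterra} gives $\im\Psi(s)=O(|s|^{m+3/2})$. Lemma \ref{lmm:exp}, with $m+1$ in place of $m$ and $\sigma=1/2$, then shows that $\Psi=O(|z|^{m+1})$. By induction, it remains to treat the case in which $\Psi=O(|z|^m)$ for every $m$.

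\emph{Step 2: infinite order.} Fix $d\in(0,R)$ with $2C_0d\le1$, and let
\[
I_m=\int_{-d}^ds^{-2m}|\Psi(s)|^2\dd s<\infty .
\]
The function $z^{-2m}\Psi^2$ is holomorphic in $B_d^+$ and continuous on its closure. By Cauchy's theorem,
\[
\Bigl|\int_{-d}^ds^{-2m}\Psi(s)^2\dd s\Bigr|\le\pi d^{1-2m}\|\Psi\|_\infty^2 .
\]
By \eqref{eq:volterra} and the Cauchy--Schwarz inequality,
\[
s^{-2m}(\im\Psi(s))^2\le C_0^2\Bigl(\int_0^s|t|^{-m}|\Psi(t)|\dd t\Bigr)^2\le C_0^2|s|\,I_m .
\]
Since $|\Psi|^2=\re(\Psi^2)+2(\im\Psi)^2$, these two bounds give
\[
I_m\le\pi d^{1-2m}\|\Psi\|_\infty^2+2C_0^2d^2I_m\le\pi d^{1-2m}\|\Psi\|_\infty^2+\tfrac12I_m .
\]
Therefore
\[
\int_{-d/2}^{d/2}|\Psi|^2\le(d/2)^{2m}I_m\le2\pi d\,4^{-m}\|\Psi\|_\infty^2 .
\]
Letting $m\to\infty$, we see that $\Psi$ vanishes on a boundary interval. By reflection, $\Psi\equiv0$. \qed

\section{Proof of Theorem \ref{thm:log} and Proposition \ref{prop:smooth}}

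\begin{proof}[Proof of Theorem \ref{thm:log}]
We keep the notation of the proof of Theorem \ref{thm:local} and write $x_+=\max\{x,0\}$. Integrating \eqref{eq:order} gives
\[
h'(x)=\frac a{m+1}x_+^{m+1}+O(|x|^{m+3/2}).
\]
Moreover $v'\in C^{0,1/2}$ and $v'(0)^2=|\nabla u^+(0)|^2$. By \eqref{eq:hol}, \eqref{eq:xs} and \eqref{eq:thetam},
\[
\im\Psi(s)=c\,s_+^{m+1}+O(|s|^{m+3/2}),\qquad c=\frac{2a|\nabla u^+(0)|^2}{m+1}.
\]
With $\arg z\in[0,\pi]$, the function $\Lambda(z)=z^{m+1}(i-\pi^{-1}\log z)$ has imaginary part $s_+^{m+1}$ on the real axis. Apply Lemma \ref{lmm:exp} to $\Psi-c\Lambda$, with $m+1$ in place of $m$ and $\sigma=1/2$. Since the leading term is known, $\Psi-c\Lambda=az^m+O(|z|^{m+1})$. For $s>0$ this reads
\[
\re\Psi(s)=as^m+\frac c\pi s^{m+1}\log\frac1s+O(s^{m+1}).
\]

We may replace $s$ by $x=x(s)$ on the right. For the logarithmic term this follows from \eqref{eq:xs}. For the first term there is nothing to prove if $m=0$. If $m\ge1$, then $\im\psi(s)=h(x(s))=O(|s|^3)$, and Lemma \ref{lmm:exp} applied to $\psi$ gives $x(s)=s+O(s^2)$.

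Finally, $h''(x)=\re\Psi(s)+O(x^{m+1})$ by \eqref{eq:curv}, \eqref{eq:hol} and \eqref{eq:thetam}. This proves the expansion. If $h$ were $C^{m+2,1}$ on $[0,\delta)$, Taylor's formula would give $h''=ax^m+O(x^{m+1})$, which forces $\nabla u^+(0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
We transfer to our functional the familiar example of a geodesic resting on a smooth obstacle (see \cite{AB91}). Let $S$ be a compact convex set with $C^\infty$ boundary such that $[-1,2]\times[-2,0]\subset S\subset\{y\le0\}$. Choose $\chi\in C^\infty(\R;[0,1])$ with $\{\chi>0\}=[0,1]\setminus Z$, and set
\[
H=S\setminus\{-\chi(x)<y\le0\},\qquad \Omega=\{\dist(\cdot,S)<1\}\setminus H .
\]
Let $g=0$ on $\partial H$ and $g=2$ on the outer boundary. Take $K=\partial S$, with $u=2$ outside $S$ and $u=0$ inside. This pair is admissible, has energy $\HH^1(\partial S)$, and has the required geometry. It remains to show that it is a minimizer.

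Let $\Pi:\overline\Omega\to\partial S$ be the nearest point projection outside the interior of $S$, and the vertical projection onto $\{y=0\}$ in the interior of $S$. This map is continuous, and it is $1$-Lipschitz on each of the two pieces. So every admissible pair $(J,w)$ satisfies $\HH^1(\Pi(J))\le\HH^1(J)$.

The fibers of $\Pi$ are segments of length at most $2$ joining the two components of $\partial\Omega$. Along almost every fiber that misses $J$, the function $w$ goes from $0$ to $2$, so the integral of $|\nabla w|^2$ over the fiber is at least $2$. By convexity, the area element in normal coordinates around $\partial S$ is at least $1$ in $\Omega$. Hence
\[
E(J,w)\ge\HH^1(\Pi(J))+2\HH^1(\partial S\setminus\Pi(J))\ge\HH^1(\partial S).\qedhere
\]
\end{proof}

\appendix
\section{Useful properties}\label{app}

We record three standard facts, in the coordinates of Section \ref{sec:coord} and with $q=\lambda\rho^2$.

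\emph{Outer variations.} The Dirichlet integral is conformally invariant. Thus
\begin{equation}\label{eq:outer}
\int\nabla u\cdot\nabla\zeta+q(u-f)\zeta=0
\end{equation}
for every $\zeta\in W^{1,2}(\Omega\setminus K)$ which is supported in the chart and has zero trace on $\partial\Omega\setminus K$. In particular $\Delta u=q(u-f)$ off the graph. The homogeneous Neumann condition holds for $u^+$ on the whole graph, contact points included, and for $u^-$ on the part where $h>0$.

\emph{Schauder estimate.} Let $\Sigma$ be the graph of a function $\eta$ with $\eta(0)=0$, $|\eta'|\le1/10$ and $\|\eta'\|_{C^{0,\alpha}}\le M$, where $\alpha\in(0,1)$. Let $O$ be the part of $B_{1/2}$ on one side of $\Sigma$. Suppose that $w\in W^{1,2}(O)$ is a weak solution of $\Delta w=cw$ in $O$, with $|c|\le M$, and of $\nabla w\cdot(-\eta',1)=b$ on $\Sigma$. Then (see \cite[Chapter 5]{Lie13})
\begin{equation}\label{eq:schauder}
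\|w\|_{C^{1,\alpha}(\overline{O\cap B_{1/4}})}\le C(\alpha,M)\bigl(\|w\|_{L^2(O)}+\|b\|_{C^{0,\alpha}}\bigr).
\end{equation}
In view of \eqref{eq:w}, $u^+$ is $C^{1,\alpha}$ up to the graph, and $u^-$ is locally $C^{1,\alpha}$ up to the part where $h>0$.

\emph{Inner variations.} Along a regular arc in $\Omega$, the curvature of $K$ equals the jump of the bulk energy density (see \cite[Section 7.4]{AFP00}). In our coordinates the length is $\int\rho(\gamma)\sqrt{1+(h')^2}\dd x$. The equation therefore reads, in the sense of distributions on $\{h>0\}$,
\begin{equation}\label{eq:inner}
\Bigl(\frac{\rho(\gamma)\,h'}{\sqrt{1+(h')^2}}\Bigr)'=\rho_y(\gamma)\sqrt{1+(h')^2}+e^--e^+,
\end{equation}
where $e^\pm=\bigl(|\nabla u^\pm|^2+q(u^\pm-f)^2\bigr)\circ\gamma$.

\end{document}
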